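\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{\bf On the stable norm of translation surfaces and the Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Riemannian metric with conical singularities on a closed orientable surface is a translation surface if and only if some projection of the unit ball of its stable norm onto a plane has differentiable boundary. We then prove that a translation surface whose Kontsevich--Zorich exponents are non-zero is determined by its stable norm, up to isometry, among all such metrics. This covers every translation surface of genus two and, in every stratum, all surfaces outside finitely many proper orbit closures. These results extend Bangert's rigidity theorem for flat $2$-tori to higher genus.
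\end{abstract}

\section*{Introduction}

Let $S$ be a closed connected oriented surface of genus $g\ge 1$, with a Riemannian metric that may have conical singularities. The \emph{stable norm} of a class $h\in H_1(S,\RR)$ is
$$\|h\|=\inf\Big\{\sum a_i\, l(\gamma_i)\ :\ a_i>0,\ \sum a_i[\gamma_i]=h\Big\},$$
where the $\gamma_i$ are closed curves and $l$ denotes length. The dual norm on $H^1(S,\RR)$ is $\|c\|^*=\sup_\gamma c(\gamma)/l(\gamma)$. We write $\Bb$ and $\Bb^*$ for the two unit balls.

Which shapes can $\Bb$ have, and how much of the metric does it remember? On the $2$-torus there is a striking answer. Bangert \cite{Ban} proved that a smooth metric whose stable norm is differentiable is flat; see also Mather \cite{Mat}. Hence a flat $2$-torus is determined by its stable norm among all smooth metrics. A local version for tori of higher dimension was recently obtained by Marques, Neves and Sun \cite{MNS}. In higher genus, Massart \cite{Mas97} showed that the unit ball of a smooth metric always has both flats and corners; see Massart--Sorrentino \cite{MS} for general Lagrangians. To our knowledge, no closed surface of genus $g\ge2$ was known to be determined by its stable norm.

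Montealegre \cite{Mon} investigated what happens for singular flat metrics. He computed the stable norm of slit tori, and of the half-translation surfaces obtained by joining them with flat cylinders. In these examples the norm does not determine the metric, since it is independent of the width of the cylinders once they are wide enough. He also found that these surfaces have far fewer simple homology classes than translation surfaces, so that the stable norm separates them from translation surfaces. Our goal is to show that it separates translation surfaces from \emph{all} other metrics, and that it nearly always determines them.

\begin{definition}
A \emph{cone metric} on $S$ is a smooth Riemannian metric on the complement of a finite set $\Sigma$ such that each point of $\Sigma$ has polar coordinates $(r,\varphi)\in[0,r_0)\times\RR/\Theta\ZZ$, with $\Theta>0$, in which the metric is
$$dr^2+G(r,\varphi)^2d\varphi^2,\qquad G \text{ smooth up to } r=0,\qquad G=r+O(r^3).$$
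It is a \emph{translation surface} if it equals $|\omega|^2$, where $\omega$ is a holomorphic $1$-form for some complex structure on the oriented surface $S$.
\end{definition}

Smooth metrics are cone metrics, and so are flat and hyperbolic metrics with cone points of arbitrary angles. The curvature $K=-G_{rr}/G$ is bounded near $\Sigma$. We make no assumption on its sign.

By Eskin, Mirzakhani and Mohammadi \cite{EMM}, the closure of the $SL(2,\RR)$-orbit of a translation surface $X$ carries a natural invariant probability measure. The Kontsevich--Zorich cocycle has Lyapunov exponents $\pm\lambda_i$ for this measure, with $1=\lambda_1\ge\dots\ge\lambda_g\ge0$. We call them the exponents of $X$. Here is our main result.

\begin{thm}\label{torelli}
Let $X$ be a translation surface structure on $S$ with $\lambda_g>0$, and let $Y$ be any cone metric on $S$. If $X$ and $Y$ have the same stable norm, then there is an isometry $X\to Y$ acting on $H_1(S,\ZZ)$ by $\pm\mathrm{id}$.
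\end{thm}

The conclusion cannot be improved, because a homeomorphism acting by $\pm\mathrm{id}$ preserves every norm on homology. The hypothesis is known to hold with few exceptions.

\begin{cor}\label{generic}
The conclusion of Theorem \ref{torelli} holds for every translation surface of genus $2$. In each connected component of each stratum, it holds outside a finite union of proper orbit closures, hence on an open dense set of full measure.
\end{cor}

Length spectrum rigidity for flat metrics is due to Duchin--Leininger--Rafi \cite{DLR} and Bankovic--Leininger \cite{BL}. There both metrics are assumed flat, and one knows the minimal length in every simple homotopy class, respectively in every homotopy class. Here we only know the minimal length in each homology class, and nothing is assumed on the curvature of $Y$.

The first step is to recognize translation surfaces from the shape of $\Bb$. This part has no exceptions.

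\begin{thm}\label{shadow}
A cone metric on $S$ is a translation surface if and only if there is a surjective linear map $p:H_1(S,\RR)\to\RR^2$ such that the convex set $p(\Bb)$ has differentiable boundary. In that case $p$ is the period map $h\mapsto\int_h\omega$, up to a linear isomorphism of the plane, and $p(\Bb)$ is an ellipse.
\end{thm}

For smooth metrics on the torus this is Bangert's theorem. On the torus one finds corners at the rational directions of $\Bb$. In higher genus these corners are of no direct use, since $p$ is typically irrational and may project them all into the interior of $p(\Bb)$. We work instead with paths in the dual sphere. A \emph{face} of $\partial\Bb^*$ is a set of the form $\{c\in\partial\Bb^*: c(h)=1\}$ with $h\in\Bb$. A continuous path $[0,1]\to\partial\Bb^*$ is \emph{curved} if it maps no open interval into a face.

\begin{thm}\label{curved}
If the dual sphere of a cone metric contains a curved path, then $\int_{S\setminus\Sigma}K\,dA=0$. Suppose moreover that $K$ does not change sign, or that the path joins two opposite points. Then the metric is a translation surface $|\omega|^2$, and the path lies in the circle of classes $[\mathrm{Re}(e^{i\theta}\omega)]$.
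\end{thm}

Thus for every smooth metric of genus $g\ge2$, and for every flat cone metric that is not a translation surface, every path in $\partial\Bb^*$ spends an open dense set of times locked in faces. No genericity of the metric or of the path is required; compare \cite{Mas03} for generic Lagrangians.

Sections 1, 2 and 3 prove Theorems \ref{curved} and \ref{shadow}. We show that along a curved path the minimizing geodesics leave no gaps in the surface, and we conclude, as Bangert did, with Hopf's integral argument \cite{Hop}. In section 4 we prove Theorem \ref{torelli}. In almost every direction a translation surface with $\lambda_g>0$ has a stable Lagrangian subspace of $H^1(S,\RR)$, studied by Zorich \cite{Zor}, Kontsevich \cite{Kon} and Forni \cite{For}. We show that the stable norm determines these subspaces. They are the boundary values of the period matrix on the Teichm\"uller disc. A bounded holomorphic function is determined by its boundary values, so we recover the Jacobian, and the classical Torelli theorem gives back the surface.

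\section{Calibrated lines}

In this section we collect the properties of minimizing geodesics that we need. For smooth metrics they belong to Aubry--Mather theory. We give the proofs, because geodesics can branch at cone points.

Fix a cone metric. The universal cover $\tilde S$ is a plane, and we denote its distance by $d$. A \emph{line} is an isometric embedding $\ell:\RR\to\tilde S$; we use the same word for its projection to $S$. The lines in $S$ form a compact metrizable space under locally uniform convergence, on which translation of time defines a flow. A line is \emph{recurrent} if it is recurrent for this flow in both time directions. A point or a path is \emph{regular} if it avoids the cone points. Near regular points, lines are smooth geodesics and convergence of lines is $C^1$.

\subsection{Lines near a cone point}

A line through a cone point arrives along one radius and leaves along another. We call their angular coordinates the \emph{incoming} and \emph{outgoing} directions. Both sectors between these radii have angle at least $\pi$, since otherwise there would be a shortcut. We say that a line is \emph{straight} if, at each cone point on it, at least one of the two sectors has angle exactly $\pi$.

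\begin{lemma}\label{straight}
If regular lines $\ell_k$ converge to $\ell$ in $\tilde S$, then $\ell$ is straight. Moreover, let $y$ be a cone point on $\ell$, and consider a direction in the interior of a sector of $\ell$ at $y$ of angle greater than $\pi$. Then a sufficiently short radial segment from $y$ in that direction is disjoint from $\ell_k$ for all large $k$.
\end{lemma}

\begin{proof}
Say $y=\ell(0)$. Let $\psi$ be the angle between $\ell_k$ and $\partial_r$. The geodesic equations near $y$ give $G\varphi'=\sin\psi$ and $\psi'=-G_r\varphi'$. As $\ell_k$ is regular it is never radial, so $\sin\psi\ne0$. Hence $\varphi$ is monotone, and $\psi$ varies by at most $\pi$. For $\rho$ small and $k$ large, the variation of $\varphi$ on the time interval $[-2\rho,2\rho]$ is therefore at most $\pi(1+O(\rho^2))$.

Any limit of this variation is the angle of one of the sectors of $\ell$, plus a non-negative multiple of $\Theta$. For $\rho$ small it must thus be $\pi$, and the interval swept by $\varphi$ converges to a sector of angle $\pi$. Outside $[-2\rho,2\rho]$, the line $\ell_k$ is at distance more than $\rho$ from $y$ when $k$ is large. Both statements follow.
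\end{proof}

\begin{lemma}\label{finite}
Consider a family of straight lines through a cone point. Suppose that the incoming direction of each member makes an angle at least $\pi$ with the outgoing direction of each member. Then only finitely many incoming and outgoing directions occur.
\end{lemma}

\begin{proof}
A straight line with incoming direction $\varphi$ has outgoing direction $\varphi+\pi$ or $\varphi-\pi$. Suppose two members have the same sign, and incoming directions at angular distance $\delta\in(0,\pi)$. Then the incoming direction of one makes an angle $\pi-\delta$ with the outgoing direction of the other, which is excluded.
\end{proof}

\subsection{Calibrations}

Let $c\in\partial\Bb^*$. A \emph{calibration} of class $c$ is a $1$-Lipschitz function $f:\tilde S\to\RR$ such that $f(\gamma x)=f(x)+c(\gamma)$ for all $\gamma\in\pi_1(S)$. One example is
$$f(x)=\inf_\gamma\big(d(\gamma x_0,x)+c(\gamma)\big).$$
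We say that $f$ \emph{calibrates} a $1$-Lipschitz path $\ell$ if $f(\ell(s))-s$ is constant. Such a path is minimizing. A \emph{$c$-line} is a line calibrated by \emph{every} calibration of class $c$. The $c$-lines form a compact invariant set, the Aubry set of $c$. Reversing time turns $c$-lines into $(-c)$-lines.

\begin{lemma}\label{basic}
Let $f$ be a calibration.
\begin{enumerate}
\item If $f$ calibrates two lines through a point $x$, the incoming direction of either one makes an angle at least $\pi$ with the outgoing direction of either one. If $x$ is regular, they have the same velocity at $x$.
\item If $f$ calibrates $\ell:[-T,T]\to\tilde S$ and $x=\ell(0)$, then for all $y$
\begin{equation}\label{squeeze}
T-d(y,\ell(T))\le f(y)-f(x)\le d(\ell(-T),y)-T.
\end{equation}
If $x$ is regular, then $f$ is differentiable at $x$ with gradient $\ell'(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
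The path that follows one line up to $x$ and then the other is calibrated, hence minimizing. This gives the first point. The inequalities \eqref{squeeze} hold because $f$ is $1$-Lipschitz. If $x$ is regular and $T$ is small, the two bounds are smooth near $x$, with the same value and the same gradient $\ell'(0)$ at $x$.
\end{proof}

The next statement is a form of the upper semicontinuity of the Aubry set. For smooth surfaces it follows from work of Bernard \cite{Ber} and Fathi--Figalli--Rifford \cite{FFR}, and the idea of using a Sard-type argument comes from there.

\begin{prop}\label{usc}
Let $c_k\to c$ in $\partial\Bb^*$. Let $\ell_k$ be a recurrent line calibrated by some calibration $f_k$ of class $c_k$. If $\ell_k\to\ell$, then $\ell$ is a $c$-line.
\end{prop}

\begin{proof}
After adding constants and passing to a subsequence, $f_k$ converges to a calibration $f$ of class $c$, which calibrates $\ell$. Let $f'$ be another calibration of class $c$. The function $u=f-f'$ descends to $S$ and is non-decreasing along the lines calibrated by $f$. We must show that it is constant along $\ell$.

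Call a number $a$ \emph{neutral} if $u\equiv a$ on a non-trivial segment of a line calibrated by $f$. Such a segment is also calibrated by $f'$, so $du=0$ at its regular interior points by Lemma \ref{basic}. Choose countably many smooth arcs in $S\setminus\Sigma$ such that every non-constant path meets one of them, for instance the rational grids of a countable atlas. A neutral number is then a value taken by the restriction of $u$ to one of these arcs at a point where its derivative vanishes. For any function of one variable such values have measure zero. So the neutral numbers have measure zero.

Suppose that $u(\ell(s_1))<u(\ell(s_2))$, and choose a non-neutral $a$ strictly between these values. Every line $\sigma$ calibrated by $f$ satisfies
$$u(\sigma(0))\ge a\quad\Longrightarrow\quad u(\sigma(s))>a\ \text{ for all } s\in[1,2].$$
By compactness, the same holds for the lines calibrated by $f_k$ when $k$ is large. For large $k$ we have $u(\ell_k(s_2))>a$, and therefore $u(\ell_k(s))>a$ for all $s\ge s_2+1$. But $u(\ell_k(s_1))<a$, which contradicts the recurrence of $\ell_k$.
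\end{proof}

\begin{lemma}\label{exist}
Let $c\in\partial\Bb^*$, and suppose that no closed curve satisfies $c(\gamma)=l(\gamma)>0$. Then every $c$-line is injective in $S$. Moreover, for any countable subset of $S$ there is a recurrent $c$-line avoiding it.
\end{lemma}

\begin{proof}
A self-intersection would give a closed curve with $c(\gamma)=l(\gamma)$, so $c$-lines are injective.

Let $f$ be a calibration of class $c$. There are closed curves with $c(\gamma)\ge(1-\varepsilon^2)l(\gamma)$ for arbitrarily small $\varepsilon$. Along a unit speed lift $\tilde\gamma$, the non-decreasing function $s-f(\tilde\gamma(s))$ increases by at most $\varepsilon$ on some interval of length $1/\varepsilon$. In the limit we get a line calibrated by $f$. The compact invariant set of such lines contains a minimal set. Its elements are recurrent, so they are $c$-lines by Proposition \ref{usc} applied to a constant sequence.

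Take an invariant probability measure on this minimal set, and let $Q\in S$. The sets of lines that pass through $Q$ at a time in $[n,n+1)$, for $n\in\ZZ$, are disjoint and have equal measure. Hence almost every line avoids $Q$.
\end{proof}

\begin{lemma}\label{face}
Let $\ell$ be a line in $\tilde S$. One face of $\partial\Bb^*$ contains all the classes $c$ that have a $c$-line $\sigma$ with $d(\ell(s_n),\sigma(s_n'))$ bounded for some sequences $s_n,s_n'\to+\infty$.
\end{lemma}

\begin{proof}
Choose $\gamma_n\in\pi_1(S)$ with $d(\gamma_n\ell(0),\ell(n))$ bounded, and let $h$ be an accumulation point of $[\gamma_n]/n$. Then $h\in\Bb$. Let $c$ be as in the statement, with a calibration $f$. The differences $s_n-s_n'$ are bounded, so the non-decreasing function $s-f(\ell(s))$ is bounded along $(s_n)$, hence on $[0,\infty)$. Thus $c(\gamma_n)=n+O(1)$ and $c(h)=1$.
\end{proof}

\section{Looking for gaps}

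Throughout this section, $(c_t)_{t\in[0,1]}$ is a curved path in $\partial\Bb^*$. Faces are closed, so the set of $t$ for which $c_t$ lies in a given face is nowhere dense. Our aim is the following result.

\begin{prop}\label{dense}
For a dense set of $t\in[0,1]$, there is a regular recurrent $c_t$-line that is dense in $S$.
\end{prop}

The idea is as follows. If such a line is not dense, it leaves a gap whose two sides follow each other forever. As $t$ varies this infinite gap has to move across the surface. We show that it cannot jump over a marked point, which forces it to stand still.

\subsection{The Farey code of a ray}

A \emph{transversal} is a co-oriented embedded geodesic segment $\tau\subset S\setminus\Sigma$, so short that each lift is the only shortest path between any two of its points. A line that meets a lift of $\tau$ transversally meets it only once. We say that a line crosses $\tau$ \emph{steeply} if it passes to the positive side, making an angle at least $\pi/4$ with $\tau$.

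Fix a transversal $\tau$, and let $P=\Sigma\cup\partial\tau$. Choose an ideal triangulation of $S\setminus P$ having $\tau$ as an edge. We take each edge to be a finite union of short geodesic pieces, so that a line meets each lifted piece in a connected set. Let $D$ bound the diameters of the lifted triangles in $\tilde S$.

Let $\Omega$ be the universal cover of $S\setminus P$. It covers the complement of the lifts of $P$ in $\tilde S$. Identify $\Omega$ homeomorphically with the hyperbolic plane, so that the triangles become those of the Farey tessellation. Fix an edge $\hat\tau$ above $\tau$, and let $\Omega^+$ be the half-plane on its positive side. The triangle of $\Omega^+$ adjacent to $\hat\tau$ has \emph{depth} $1$, its two other neighbours have depth $2$, and so on. Removing the closed triangles of depth at most $n$ from $\Omega^+$ leaves $2^n$ half-planes $\Omega_w$. They are indexed from left to right by the words $w\in\{L,R\}^n$, in lexicographic order.

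By a \emph{ray} we mean the lift to $\Omega$, starting on $\hat\tau$, of the positive half of a line that avoids $P$ and crosses $\tau$ steeply at time $0$. A ray stays in $\Omega^+$ at positive times, and it has the following two properties.

\begin{itemize}
\item After time $nD$ it stays in a single half-plane $\Omega_w$ with $|w|=n$. Indeed, the triangles of depth at most $n$ project to within distance $nD$ of its starting point in $\tilde S$.
\item It cannot reach a triangle of depth $n$ before a time $T_n$, where $T_n\to\infty$ does not depend on the ray. Indeed, in bounded time its projection to $\tilde S$ meets boundedly many pieces of edges, each during a single interval of time.
\end{itemize}

By the first property, a ray $a$ has a \emph{code} $\xi(a)$ in the Cantor set $\{L,R\}^\NN$. The code specifies a chain of triangles, all of which are crossed by the ray. It is not eventually constant: otherwise almost all of these triangles would share a vertex, and would project to a bounded subset of $\tilde S$, contrary to the second property. So the ray converges to the irrational point of the circle at infinity whose cutting sequence is $\xi(a)$.

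\begin{lemma}\label{cross}
Suppose that a ray $a$ starts to the left of a ray $b$, and that the first $n$ letters of $\xi(a)$ form a larger word than the first $n$ letters of $\xi(b)$. Then $a(s)=b(s')$ in $\Omega$ for some $s,s'\le(n+1)D$.
\end{lemma}

\begin{proof}
The endpoints of $a$ and $b$ are interlaced on the boundary of the compactified half-plane, so the rays meet. At a meeting point $|s-s'|\le D$, because both rays are minimizing in $\tilde S$. The two times cannot both exceed $nD$, since the rays then lie in different half-planes $\Omega_w$.
\end{proof}

\subsection{Pinched intervals}

\begin{definition}
A non-empty open interval $J\subset\tau$ is \emph{pinched} for a class $c$ if there are rays $a_j$ and $b_j$ of recurrent $c$-lines, starting to the left and to the right of $J$ respectively, such that $\xi(a_j)$ and $\xi(b_j)$ converge to the same word.
\end{definition}

\begin{prop}\label{pinched}
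For given $\tau$ and $J$, the set $E$ of those $t$ for which $J$ is pinched for $c_t$ is nowhere dense.
\end{prop}

\begin{proof}
For each $t\in E$ choose rays as in the definition, and let $\xi_t$ be the common limit of their codes. The main point is the following claim.

\medskip
\emph{If $t_k,t_k'\in E$ converge to the same limit $t_*$, and if $\xi_{t_k}\to\xi$ and $\xi_{t_k'}\to\xi'$, then $\xi=\xi'$.}
\medskip

Suppose for instance that $\xi>\xi'$, the two words differing within their first $n$ letters. For large $k$, choose a ray $a_k$ of a recurrent $c_{t_k}$-line that starts to the left of $J$ and whose code has the same first $n$ letters as $\xi$. Choose likewise a ray $b_k$ of a recurrent $c_{t_k'}$-line that starts to the right of $J$ and whose code has the same first $n$ letters as $\xi'$. By Lemma \ref{cross}, initial arcs of $a_k$ and $b_k$ of bounded length form, together with a segment of $\hat\tau$, a closed loop in $\Omega$. Let $\Gamma_k$ be its projection to $\tilde S$, and let $\tilde\tau$ be the corresponding lift of $\tau$. Since $\Omega$ is simply connected,
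\begin{equation}\label{winding}
\Gamma_k \text{ has winding number zero around every cone point of } \tilde S .
\end{equation}

Pass to a subsequence along which the lines converge in $\tilde S$ to lines $a$ and $b$, and the loops converge to a loop $\Gamma$. By Proposition \ref{usc}, $a$ and $b$ are $c_{t_*}$-lines, so one calibration $f$ calibrates them both. At time $0$ they cross $\tilde\tau$ transversally at distinct points, and they never meet $\tilde\tau$ again. They meet each other at positive times. Let $y$ be the first such meeting point, that is, the one where $f$ is smallest. By Lemma \ref{basic}, $y$ is a cone point.

The segment from $a(0)$ to $b(0)$ and the arcs of $a$ and $b$ up to $y$ bound a compact triangle $\Delta$. After $y$, the line $a$ cannot meet $\partial\Delta$: it does not return to $\tilde\tau$, and $f\le f(y)$ on the two other sides. Being unbounded, it stays outside $\Delta$. The same holds for $b$.

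It follows that the sector of $\Delta$ at $y$ lies in one of the two sectors of $a$ at $y$. The rest of this sector of $a$ runs from the incoming direction of $b$ to the outgoing direction of $a$, so it has angle at least $\pi$ by Lemma \ref{basic}. Thus the sector of $\Delta$ lies in a sector of $a$ of angle greater than $\pi$, and similarly for $b$. Let $z$ be a point close to $y$ on the bisector of the sector of $\Delta$. By Lemma \ref{straight}, $\Gamma_k$ is disjoint from the radial segment $[y,z]$ for large $k$. By \eqref{winding}, the winding number of $\Gamma_k$ around $z$ is zero, and hence so is that of $\Gamma$.

On the other hand, $\Gamma$ is the sum of $\partial\Delta$ and of a loop $\Gamma'$ based at $y$, made of arcs of $a$ and $b$ after $y$. This loop lies in $\{f\ge f(y)\}$ and meets $\Delta$ only at $y$. We can join $z$ to infinity without meeting $\Gamma'$: go inside $\Delta$ to a point of $a$ before $y$, then follow $a$ backwards. So $\Gamma'$ has winding number zero around $z$, and $\Gamma$ has winding number $\pm1$. This contradiction proves the claim.

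\medskip
Now suppose that $E$ is dense in a non-trivial compact interval $I$. By the claim, $t\mapsto\xi_t$ extends to a continuous map from $I$ to the Cantor set. So it is constant, equal to some word $\xi$. For $t\in E\cap I$, take a limit in $\tilde S$ of the lines $a_j$ in the definition. This is a $c_t$-line. For every $n$, it meets the closure of the projection of the $n$-th triangle of the chain of $\xi$, at a time at least $T_n$. These triangles do not depend on $t$ and have diameter at most $D$. By Lemma \ref{face}, all the classes $c_t$ with $t\in E\cap I$ lie in a single face. This is impossible since the path is curved.
\end{proof}

\subsection{Dense lines}

Fix a countable dense subset $Z$ of $S\setminus\Sigma$. We say that $t$ is \emph{generic} if the following three conditions hold.
\begin{enumerate}
\item[(G1)] No closed curve satisfies $c_t(\gamma)=l(\gamma)>0$.
\item[(G2)] Every straight $c_t$-line meets $\Sigma$ at most once.
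\item[(G3)] No transversal with endpoints in $Z$ contains an interval pinched for $c_t$ or for $-c_t$.
\end{enumerate}

\begin{lemma}
Generic parameters are dense in $[0,1]$.
\end{lemma}

\begin{proof}
If (G1) fails, then $c_t$ lies in the face defined by $[\gamma]/\|[\gamma]\|$, and there are countably many such faces.

Suppose that (G1) holds and (G2) fails. The offending line is injective in $S$, so it meets $\Sigma$ finitely many times. Up to translation of time, only countably many straight lines meet $\Sigma$ at least twice and finitely often. To see this, consider the straight lines that pass through two given cone points $Q$ and $Q'$ of $\tilde S$, in this order. If we follow one of them from $Q$ to $Q'$ and continue along another, the resulting path is still minimizing. By Lemma \ref{finite}, these lines have finitely many directions at $Q'$. At each further cone point, a straight line has at most two continuations. This proves countability. By Lemma \ref{face}, $c_t$ again lies in one of countably many faces.

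Finally, a subinterval of a pinched interval is pinched, so (G3) involves only countably many pairs $(\tau,J)$. We apply Proposition \ref{pinched} to the curved paths $(c_t)$ and $(-c_t)$, and conclude by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $t$ be generic. By Lemma \ref{exist}, there is a recurrent $c_t$-line $\ell$ avoiding $\Sigma\cup Z$. Let $\Lambda$ be the closure of its orbit in the space of lines. It consists of straight $c_t$-lines, and their union $M\subset S$ is the closure of $\ell(\RR)$. We show that $M=S$.

By Lemma \ref{basic} and compactness, the velocities of the lines of $\Lambda$ form a continuous vector field on $M\setminus\Sigma$. Call a transversal \emph{adapted} if its endpoints lie in $Z$ and the lines of $\Lambda$ cross it steeply wherever they meet it. By continuity of the vector field, every line of $\Lambda$ crosses the interior of some adapted transversal.

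\medskip
\emph{Step 1: if $\tau$ is adapted, then $\tau\setminus M$ has finitely many components.}

Let $C=\ell(\RR)\cap\tau$. Its closure is $M\cap\tau$, except possibly for the endpoints of $\tau$. By recurrence, the first return map $F:C\to C$ is a bijection. Cut $S\setminus P$ along $\tau$. The return arcs become disjoint simple arcs joining the two copies of $\tau$. They fall into finitely many isotopy classes, say $N$, and two isotopic arcs bound a rectangle containing no point of $P$. Any return arc that starts in the base of such a rectangle, or ends in its top, stays inside it. Hence the ordered set $C$ is partitioned into intervals $C_1,\dots,C_N$, and $F$ maps each $C_i$ increasingly onto an interval of $C$.

A \emph{cut} is a partition of $C$ into two non-empty sets $C^-<C^+$. It is a \emph{gap} if $\sup C^-<\inf C^+$. All cuts but $N-1$ split one of the $C_i$, and $F$ sends such a cut to the corresponding cut of $F(C_i)$. This defines an injective partial map on cuts.

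A cut is a gap if and only if its image is a gap. Indeed, the return arcs on the two sides of the cut converge to two arcs of lines of $\Lambda$, inside a compact rectangle without cone points. By Lemma \ref{basic}, these arcs have the same initial point if and only if they have the same final point.

Suppose there are infinitely many gaps. At most $N-1$ orbits of the partial map have a last element. So some gap has an infinite forward orbit or an infinite backward orbit. Reversing time, and replacing $c_t$ by $-c_t$, we may assume that the forward orbit is infinite. Then for every $m$ there are points of $C$ on both sides of this gap whose first $m$ return arcs are pairwise isotopic. Their rays reach the same edge of $\Omega$ at their $m$-th return. Return times are bounded below by a positive constant. So, given $n$, this happens after time $nD$ if $m$ is large, and the two codes then have the same first $n$ letters. By compactness of the Cantor set the gap is pinched, contrary to (G3).

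\medskip
\emph{Step 2: $M=S$.}

Otherwise, since $S\setminus\Sigma$ is connected, the boundary $\partial M$ contains a regular point $x$. Let $\sigma\in\Lambda$ satisfy $\sigma(0)=x$. By (G2), one half of $\sigma$ is regular, say $\sigma([0,\infty))$.

This half-line lies in $\partial M$. Indeed, suppose that a neighbourhood of $\sigma(s)$ lies in $M$. Flowing backwards for time $s$ along the lines of $\Lambda$ is continuous and injective near $\sigma(s)$, by Lemma \ref{basic}. By invariance of domain, a neighbourhood of $x$ would lie in $M$.

The half-line accumulates on a line of $\Lambda$, so it crosses the interior of some adapted transversal $\tau$ infinitely often. The crossing points are distinct by (G1). None of them is interior to $M\cap\tau$ in $\tau$, since the lines of $\Lambda$ through an interval of $\tau$ fill an open set. So $\tau\setminus M$ has infinitely many components, contrary to Step 1.
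\end{proof}

\section{Recognizing translation surfaces}

We now turn the absence of gaps into information on the curvature. Let $\kappa>0$ be any constant such that $K\ge-\kappa^2$.

\begin{prop}\label{field}
Let $(c_t)$ be a curved path. For every $t$, every point of $S$ lies on a straight $c_t$-line. The velocity $V_t(x)$ of such a line at a regular point $x$ depends continuously on $(t,x)$. Each unit vector field $V_t$ is locally Lipschitz on $S\setminus\Sigma$, and $|\nabla V_t|\le\kappa$ almost everywhere.
\end{prop}

\begin{proof}
Let $W$ be the closure of the set of pairs $(t,\ell)$, where $\ell$ is a regular recurrent $c_t$-line. It is compact. By Lemma \ref{straight} and Proposition \ref{usc}, $\ell$ is a straight $c_t$-line for every $(t,\ell)\in W$. By Proposition \ref{dense}, the map $(t,\ell)\mapsto(t,\ell(0))$ from $W$ to $[0,1]\times S$ has dense image, so it is onto. The velocity at a regular point is unique by Lemma \ref{basic}, and it is continuous because $W$ is compact.

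Fix $t$ and a calibration $f$ of class $c_t$. Then $\nabla f$ is the lift of $V_t$. Apply \eqref{squeeze} with $T$ small. At each regular point, $f$ is touched from above and from below by smooth functions whose second derivatives are locally uniformly bounded. So $f$ is locally both semiconcave and semiconvex, hence $C^{1,1}$.

By Lemmas \ref{basic} and \ref{finite}, the straight $c_t$-lines have finitely many directions at the cone points. So, outside finitely many geodesics, every point $x$ lies on a regular $c_t$-line. At such a point we apply \eqref{squeeze} with $T$ large. By the second variation formula along this regular line, the Hessian of $f$ at $x$, if it exists, has norm at most $\kappa\coth(\kappa T)$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
Let $V=V_0$, and let $V^\perp$ be its rotation by $\pi/2$. The connection form $\alpha=\langle\nabla V,V^\perp\rangle$ is bounded on $S\setminus\Sigma$ by Proposition \ref{field}. Locally it differs from the connection form of a smooth frame by the differential of a Lipschitz function. Hence $d\alpha=-K\,dA$ in the sense of distributions. Let $\chi_\varepsilon$ be a cut-off function that vanishes within distance $\varepsilon$ of $\Sigma$, equals $1$ beyond distance $2\varepsilon$, and has gradient $O(1/\varepsilon)$. Then
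$$\Big|\int\chi_\varepsilon K\,dA\Big|=\Big|\int d\chi_\varepsilon\wedge\alpha\Big|=O(\varepsilon),$$
so $\int K\,dA=0$. If $K$ does not change sign, it vanishes.

Suppose instead that $c_1=-c_0$. Then $V_1=-V_0$. By continuity in $t$, every unit vector at a regular point $x$ is of the form $\pm V_t(x)$. So every complete geodesic of $S\setminus\Sigma$ is a line, and has no conjugate points. The vectors tangent to complete geodesics form an invariant set of full Liouville measure $\mu$, since the geodesics issuing from $\Sigma$ form finitely many one-parameter families.

We can now use Hopf's argument \cite{Hop}. Along a complete geodesic with initial vector $v$, let $J_T$ solve $J''+KJ=0$ with $J_T(0)=1$ and $J_T(T)=0$. In the absence of conjugate points, the limit $u(v)=\lim_{T\to\infty}J_T'(0)$ exists. The function $u$ is measurable, satisfies $|u|\le\kappa$, and solves $u'+u^2+K=0$ along the geodesic flow. Since $\mu$ is finite and invariant,
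$$\int u^2\,d\mu=-2\pi\int K\,dA=0.$$
Thus $u$ vanishes along almost every geodesic, and so does $K$. Again $K\equiv0$.

In both cases $\kappa$ may now be taken arbitrarily small, so each $V_t$ is parallel by Proposition \ref{field}. The metric is flat with trivial holonomy. It is therefore the translation surface defined by $\omega=\langle V,\cdot\rangle+i\langle V^\perp,\cdot\rangle$. The class $c_t$ is represented by the parallel unit form $\langle V_t,\cdot\rangle$, which equals $\mathrm{Re}(e^{i\theta}\omega)$ for some $\theta$.
\end{proof}

In what follows we use two facts. By scaling a calibration, every class $c$ is represented by the differential of an equivariant function on $\tilde S$ with Lipschitz constant $\|c\|^*$. And, by smoothing, the integral of the wedge product of two such bounded closed forms computes the cup product $\langle\cdot,\cdot\rangle$ of their classes.

\begin{proof}[Proof of Theorem \ref{shadow}]
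Let $\Pi\subset H^1(S,\RR)$ be the plane spanned by the two coordinates of $p$. The convex sets $p(\Bb)$ and $\Bb^*\cap\Pi$ are polar to each other. So the first has differentiable boundary if and only if the second is strictly convex. In that case each half of the curve $\partial\Bb^*\cap\Pi$ is a curved path joining opposite points. By Theorem \ref{curved}, the metric is a translation surface, and $\Pi$ is spanned by $[\mathrm{Re}\,\omega]$ and $[\mathrm{Im}\,\omega]$.

Conversely, consider a translation surface of area $A$, and write $e^{i\theta}\omega=x+iy$ with $x$ and $y$ real $1$-forms. Clearly $\|[y]\|^*\le1$. If $df$ represents $[y]$, then $A=\int x\wedge df\le A\,\mathrm{Lip}(f)$, so $\|[y]\|^*=1$. Hence the section of $\Bb^*$ by the plane of periods is a round disc.
\end{proof}

Following \cite{Mon}, one may ask whether $\Bb$ is generated by its vertices. Here a \emph{vertex} is a point $h\in\Bb$ whose face has non-empty interior in $\partial\Bb^*$.

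\begin{cor}
Let $g\ge2$, and consider a smooth metric or a flat cone metric on $S$. Then the dual norm is locally linear on an open dense set, and $\Bb$ is the closed convex hull of its vertices.
\end{cor}

\begin{proof}
Let $U$ be an open ball in $H^1(S,\RR)\setminus\{0\}$, disjoint from the plane of periods if the metric is a translation surface. By Theorem \ref{curved} and the Gauss--Bonnet formula, no segment in $U$ projects radially to a curved path. So for all $c,c'\in U$, the function $s\mapsto\|(1-s)c+sc'\|^*$ is affine on some interval with rational endpoints. By Baire's theorem, one interval works for an open set of pairs $(c,c')$.

Hence on some open subset of $U$ the norm is affine in an open cone of directions. Its distributional Hessian vanishes there, so by homogeneity it coincides locally with a linear form $h$, which is a vertex. By density, the dual norm is the supremum of these linear forms.
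\end{proof}

\section{Recovering the Riemann surface}

Let $X$ be a translation surface structure on $S$, with holomorphic form $\omega$, and let $Y$ be a cone metric with the same stable norm. By Theorem \ref{shadow}, $Y$ is a translation surface, say with form $\omega'$. The two surfaces have the same plane of periods, with the same Euclidean norm on it. After multiplying $\omega'$ by a complex number of modulus $1$, the class $[\omega']$ equals $[\omega]$ or its conjugate. The second case is excluded because both forms have positive area. We may therefore assume that
$$[\omega']=[\omega].$$
In particular $X$ and $Y$ have the same area, which we scale to $1$. This proves Theorem \ref{torelli} in genus $1$, so from now on $g\ge2$.

\subsection{The stable norm along Teichm\"uller rays}

Given $\theta$, write $e^{-i\theta}\omega=x+iy$ and $e^{-i\theta}\omega'=x'+iy'$, where $x,y,x',y'$ are real closed $1$-forms. For $t\ge0$, let $X_{\theta,t}$ and $Y_{\theta,t}$ be the translation surfaces defined by $e^tx+ie^{-t}y$ and $e^tx'+ie^{-t}y'$. A priori they need not have the same stable norm. But the way $\partial\Bb$ bends near the class of the linear flow is enough to compare them, uniformly in $t$.

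For $\zeta\in H^1(S,\RR)$, let $h_\zeta$ be the Poincar\'e dual class, defined by $c(h_\zeta)=\langle\zeta,c\rangle$. If a bounded closed form $\beta$ represents $\zeta$, pairing it with calibrations gives
\begin{equation}\label{mass}
\|h_\zeta\|\le\int_S|\beta|\,dA .
\end{equation}

\begin{prop}\label{compare}
For all $\theta$, all $t\ge0$ and all $\zeta\in H^1(S,\RR)$,
$$\|h_\zeta\|_{Y_{\theta,t}}\le10\,\|\zeta\|^*_{X_{\theta,t}}.$$
\end{prop}

\begin{proof}
Assume $\|\zeta\|^*_{X_{\theta,t}}=1/2$. Then $\zeta$ is represented by a closed form $p\,e^tx+q\,e^{-t}y$, where $p$ and $q$ are measurable functions with $p^2+q^2\le1/4$. The class $\eta=[x]+e^{-t}\zeta$ is represented by $(1+p)x+q\,e^{-2t}y$. Put
$$m=[y](h_\eta)=\int_S(1+p)\,dA\le\frac32 .$$
Since $1+p\ge1/2$, inequality \eqref{mass} on $X$ gives
$$\|h_\eta\|_X\le\int_S\sqrt{(1+p)^2+q^2e^{-4t}}\,dA\le m+\frac{e^{-4t}}4 .$$

Now we use $\|h_\eta\|_Y=\|h_\eta\|_X$. On $Y$, the class $h_\eta$ is represented by a positive combination $\Gamma$ of closed curves, of total length at most $m+e^{-4t}/2\le2$. Let $u$ and $v$ be the values of $x'$ and $y'$ on the unit tangent vector of $\Gamma$. Since $[y']=[y]$, we have $\int_\Gamma v=m$. Since $u^2=1-v^2\le2(1-v)$, we get
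$$\int_\Gamma u^2\le e^{-4t},\qquad\text{hence}\qquad\int_\Gamma|u|\le\sqrt2\,e^{-2t}$$
by the Cauchy--Schwarz inequality. The length of $\Gamma$ on $Y_{\theta,t}$ is thus at most
$$e^t\int_\Gamma|u|+e^{-t}\int_\Gamma|v|\le4e^{-t}.$$
Multiplying by $e^t$, we see that the Poincar\'e dual of $e^t[x]+\zeta$ has stable norm at most $4$ on $Y_{\theta,t}$. The Poincar\'e dual of $e^t[x]=[e^tx']$ has stable norm at most $1$ by \eqref{mass}. So $\|h_\zeta\|_{Y_{\theta,t}}\le5$.
\end{proof}

The \emph{Hodge norm} of a cohomology class is the $L^2$ norm of its harmonic representative. The Hodge norm, the dual stable norm and the norm $\zeta\mapsto\|h_\zeta\|$ depend continuously on a marked translation surface in a stratum. For the last two, this holds because nearby surfaces are related by piecewise affine homeomorphisms with bi-Lipschitz constant close to $1$. All three are equivariant under the mapping class group. They are therefore uniformly equivalent over each compact subset of a stratum.

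We use the following consequence of the Birkhoff and Oseledets genericity theorems of Chaika and Eskin.

\begin{thm}[Theorems 1.1 and 1.2 in \cite{CE}]\label{CE}
For every translation surface $X$ of area $1$, there is a compact subset $\mathcal K$ of its stratum such that the following holds for almost every $\theta$.
\begin{enumerate}
\item The set of $t\ge0$ with $X_{\theta,t}\in\mathcal K$ has lower density greater than $1/2$.
\item There is a subspace $E_\theta\subset H^1(S,\RR)$, whose dimension is the number of positive exponents of $X$, such that the Hodge norm of each $\zeta\in E_\theta$ on $X_{\theta,t}$ tends to $0$ as $t\to\infty$ in this set.
\end{enumerate}
\end{thm}

\begin{cor}\label{stable}
Suppose that $X$ has $\lambda_g>0$. For almost every $\theta$, there are a $g$-dimensional subspace $E_\theta\subset H^1(S,\RR)$ and a sequence $t_n\to\infty$ such that the Hodge norm of each $\zeta\in E_\theta$ tends to $0$ both on $X_{\theta,t_n}$ and on $Y_{\theta,t_n}$.
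\end{cor}

\begin{proof}
Apply the first point of Theorem \ref{CE} to $X$ and to $Y$. We get times $t_n\to\infty$ at which both rays lie in compact sets. The second point gives the statement for $X$. Proposition \ref{compare} and the equivalence of norms transfer it to $Y$.
\end{proof}

\subsection{Boundary values of the period matrix}

We have
$$e^tx+ie^{-t}y=e^{-i\theta}\cosh t\,(\omega+z\bar\omega),\qquad z=e^{2i\theta}\tanh t .$$
So the complex structure of $X_{\theta,t}$ is that of the Riemann surface $X_z$ defined by the Beltrami differential $z\bar\omega/\omega$. This is the Teichm\"uller disc of $X$, and the subspace $H^{1,0}(X_z)\subset H^1(S,\CC)$ depends holomorphically on $z$ in the unit disc. Define $Y_z$ in the same way.

Let $H=H^{1,0}(X_0)$. The Hermitian form $i\langle v,\bar v\rangle$ is positive on $H$ and negative on $\bar H$, and these two spaces are orthogonal. Any $g$-dimensional subspace on which the form is positive is therefore the graph of a linear map $H\to\bar H$ of norm less than $1$. We obtain two \emph{bounded} holomorphic functions $\Phi_X$ and $\Phi_Y$ on the unit disc, with values in $\mathrm{Hom}(H,\bar H)$, such that
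$$H^{1,0}(X_z)=\mathrm{graph}\,\Phi_X(z),\qquad H^{1,0}(Y_z)=\mathrm{graph}\,\Phi_Y(z).$$

\begin{lemma}\label{boundary}
Consider a sequence of complex structures on $S$ whose spaces $H^{1,0}$ are the graphs of maps $\Phi_n\to\Phi$. Let $E\subset H^1(S,\RR)$ be a $g$-dimensional subspace, and suppose that the Hodge norm of each vector of $E$ tends to $0$. Then the graph of $\Phi$ is $E\otimes\CC$.
\end{lemma}

\begin{proof}
The graph of $\Phi_n$ is Lagrangian for the complex bilinear cup product, so the graph of $\Phi$ is Lagrangian too. Let $v\in H$ and $v_n=v+\Phi_nv$. For the $n$-th complex structure, the square of the Hodge norm of $v_n$ is $i\langle v_n,\bar v_n\rangle\le i\langle v,\bar v\rangle$. By the Cauchy--Schwarz inequality, $\langle\zeta,v_n\rangle\to0$ for every $\zeta\in E$. Thus $E\otimes\CC$ is orthogonal to the graph of $\Phi$, hence contained in it. The dimensions are equal.
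\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
By Fatou's theorem, $\Phi_X$ and $\Phi_Y$ have radial limits at almost every point $e^{2i\theta}$ of the circle. By Corollary \ref{stable} and Lemma \ref{boundary}, for almost every $\theta$ the graphs of both limits are equal to $E_\theta\otimes\CC$. A bounded holomorphic function is the Poisson integral of its radial limits, so $\Phi_X=\Phi_Y$. At $z=0$ this reads
$$H^{1,0}(X)=H^{1,0}(Y).$$

Thus the identity of $H^1(S,\ZZ)$ preserves both the cup product and the Hodge decomposition. The Torelli theorem, in its precise form \cite[Theorem 12.1]{Mil}, states that such an isomorphism is induced, up to sign, by a biholomorphism $F:X\to Y$. The holomorphic form $F^*\omega'$ has class $\pm[\omega]$, so it equals $\pm\omega$. Hence $F$ is an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
In genus $2$, Bainbridge \cite{Bai} proved that $\lambda_2$ equals $1/3$ or $1/2$ for every ergodic $SL(2,\RR)$-invariant probability measure.

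Let $\mathcal C$ be a connected component of a stratum of surfaces of area $1$. By \cite{EMM}, it contains countably many proper orbit closures $\mathcal M_1,\mathcal M_2,\dots$ Forni \cite{For} proved that $\lambda_g(\mathcal C)>0$. If the statement fails, then for each $n$ there is an orbit closure $\mathcal N_n\subset\mathcal C$ with $\lambda_g=0$ that is not contained in $\mathcal M_1\cup\dots\cup\mathcal M_n$. No infinite subsequence lies in a proper orbit closure, so by \cite{EMM} the natural measures of the $\mathcal N_n$ converge to that of $\mathcal C$. By Bonatti--Eskin--Wilkinson \cite{BEW}, the exponents converge as well. This gives $\lambda_g(\mathcal C)=0$, a contradiction.
\end{proof}

{\bf Remark.} We do not know whether Theorem \ref{torelli} remains true when $\lambda_g=0$. In that case we have still shown that $Y$ is a translation surface with the same absolute periods as $X$. But the subspaces $E_\theta$ are no longer Lagrangian, and they give only part of the boundary values of the period matrix.

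The exceptions disappear if one knows the minimal lengths of all homotopy classes of simple closed curves. These lengths determine the stable norm, as one sees by resolving the self-intersections of closed curves. So a cone metric with the same simple lengths as a translation surface is itself a translation surface, of the same area. Theorem 1 of \cite{DLR}, which states that simple lengths determine the unit area flat metrics defined by quadratic differentials, then applies. Hence every translation surface is determined by its simple lengths among all cone metrics.

\end{document}
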